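\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fibgen}{Fibgen}
\DeclareMathOperator{\Fibgon}{Fibgon}
\DeclareMathOperator{\rk}{rank}
\newcommand{\cO}{\mathcal O}

\title{On the fibering genus of hyper-Kähler manifolds and Clifford's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bai's lower bound for the fibering genus of a Mumford--Tate very general projective hyper-Kähler manifold. The proof uses the Weierstrass points of the fibers and Clifford's theorem. It shows that every projective hyper-Kähler manifold of dimension $2n\geq 4$ has fibering genus at least $3n/2$. We also shorten the proof of Bai's comparison of birational invariants of $K3$ surfaces of Picard number $1$, and obtain a quadratic bound.
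\end{abstract}

\section{Introduction}

Let $X$ be a complex projective manifold. A fibration of $X$ into curves is a dominant rational map $X\dashrightarrow B$ whose general fiber, after the indeterminacies are resolved, is a connected curve. Following Voisin~\cite{Voisin}, we write $\Fibgen(X)$ and $\Fibgon(X)$ for the least genus and the least gonality of such a general fiber. These are the \emph{fibering genus} and the \emph{fibering gonality}. They accompany the \emph{degree of irrationality} $\Irr(X)$, the least degree of a dominant rational map $X\dashrightarrow\mathbb P^{\dim X}$. Composing such a map with the projection from a point and taking the Stein factorization shows that $\Fibgon(X)\leq\Irr(X)$.

Suppose that $X$ is hyper-Kähler of dimension $2n$: it is simply connected, and its holomorphic $2$-forms are the multiples of one symplectic form. Write $b_{2,tr}(X)$ for the rank of the transcendental Hodge structure $H^2(X,\mathbb Q)_{tr}$. Voisin~\cite[Theorem 1.5]{Voisin} proved the following inequality for $n\geq3$, with $n+2$ as the first term of the minimum. The version below is due to Bai.

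\begin{thm}[Bai {\cite[Theorem 1.3]{Bai}}]\label{ThmBai}
If $b_{2,tr}(X)\geq5$ and $H^2(X,\mathbb Q)_{tr}$ has maximal Mumford--Tate group, then
\[
\Fibgen(X)\geq\min\left\{n+\left\lceil\frac{-1+\sqrt{8n-7}}{2}\right\rceil,\ 2^{\lfloor\frac{b_{2,tr}(X)-3}{2}\rfloor}\right\}.
\]
\end{thm}

The proof in~\cite{Bai}, with the results of~\cite{Voisin} on which it rests, uses a $2$-form on the relative Jacobian, the Donagi--Markman symmetry of the infinitesimal variation of Hodge structure, and Max Noether's theorem. Its hardest input is the injectivity of the Kodaira--Spencer map when the genus is small. This depends on a universal property of the Kuga--Satake variety~\cite{vGV}, which accounts for both hypotheses and for the second term of the minimum.

We give a proof that needs none of these ingredients. It yields a stronger statement.

\begin{thm}\label{ThmMain}
Every projective hyper-Kähler manifold $X$ of dimension $2n\geq4$ satisfies
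\[
\Fibgen(X)\geq\frac{3n}{2}.
\]
\end{thm}

Here is the argument. Along a general fiber $C$ of genus $g$, the symplectic form determines an isotropic subbundle $F$ of the tangent bundle. Its dual has rank at most $n$, degree $2g-2$, and at least $2n-1$ independent sections. By summing the symplectic form over the Weierstrass points of the fibers, we find that $F$ itself has no nonzero section. Clifford's theorem then gives $2n-1\leq g-1+n/2$.

The contraction map $\sigma_b$ used to define $F$ comes from~\cite{Voisin}. So do the facts that it has rank at least $n$ and that $C$ is not hyperelliptic, for which we give direct proofs. The new steps are the use of Weierstrass points and the count of sections of $F^\vee$. The form of Clifford's inequality that we need is a variant of a bound of Re~\cite{Re} for stable bundles, and is proved below. Generic global generation and Clifford's theorem are also combined in~\cite{CLM}, to bound the genus of curves through several general points.

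The other principal result of~\cite{Bai} concerns a projective $K3$ surface $S$ of Picard number $1$. It says that $\Irr(S)=\Fibgon(S)$ or $\Fibgen(S)^2\leq\Fibgon(S)^{21}$ \cite[Theorem 1.4]{Bai}. Since $4(d-1)^2\leq d^4$ for $d\geq1$, this is contained in the next theorem.

\begin{thm}\label{ThmK3}
A projective $K3$ surface $S$ of Picard number $1$ satisfies at least one of the following:\\
(a) $\Irr(S)=\Fibgon(S)$;\\
(b) $\Fibgen(S)\leq4(\Fibgon(S)-1)^2$.
\end{thm}

For this theorem we keep Bai's strategy and simplify two steps. The auxiliary surface is obtained by Galois descent, and the transcendental lattices are compared through the exponents of their discriminant groups. The second change removes the number $21$.

Section~\ref{SecHK} contains the proofs of Theorems~\ref{ThmMain} and~\ref{ThmBai}. Section~\ref{SecK3}, which is independent of it, contains the proof of Theorem~\ref{ThmK3}.

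\section{Fibering genus of projective hyper-Kähler manifolds}\label{SecHK}

Let $X$ be a projective hyper-Kähler manifold of dimension $2n$. We represent a fibration of $X$ into curves of genus $g$ by a morphism $f:Y\to B$ of projective manifolds, with $Y$ birational to $X$. Then $H^0(Y,\Omega_Y^2)$ is spanned by a form $\sigma$ that is nondegenerate on a dense Zariski open set.

Let $b\in B$ be general, and put $C=f^{-1}(b)$ and $V=T_{B,b}$. Thus $\dim V=2n-1$, the form $\sigma$ is nondegenerate at a general point of $C$, and there is an exact sequence
\[
0\to T_C\to T_Y|_C\xrightarrow{df}V\otimes\cO_C\to0.
\]
Since $T_C$ has rank one, the map $T_Y|_C\to K_C$, $u\mapsto\sigma(u,\cdot)|_{T_C}$, vanishes on $T_C$. It therefore induces a linear map
\[
\sigma_b:V\to H^0(C,K_C).
\]
Let $N=\ker\sigma_b$, and let $F\subset T_Y|_C$ be the inverse image of $N\otimes\cO_C$. By construction $\sigma(F,T_C)=0$, and we have an exact sequence
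\begin{equation}\label{EqF}
0\to T_C\to F\to N\otimes\cO_C\to0.
\end{equation}

\begin{prop}\label{PropF}
(i) The bundle $F$ is isotropic for $\sigma$. In particular $\rk F\leq n$ and $g\geq\rk\sigma_b\geq n$.\\
(ii) If $n\geq2$, then $H^0(C,F)=0$.\\
(iii) If $n\geq2$, the curve $C$ is non-hyperelliptic.
\end{prop}

\subsection{Proof of Proposition~\ref{PropF}}

By a multisection we mean a nonzero reduced effective divisor $Z\subset Y$ whose components all dominate $B$. Over a small analytic neighborhood $U$ of a general point $b$, it is the disjoint union of the images of holomorphic sections $s_1,\dots,s_\ell:U\to Y$.

\begin{lmm}\label{LemTrace}
For all $v,w\in V$ we have $\sum_{i=1}^{\ell}\sigma(ds_i(v),ds_i(w))=0$.
\end{lmm}

\begin{proof}
The form $\sum s_i^*\sigma$ is the restriction to $U$ of a holomorphic $2$-form $\beta$ on $B$, the usual trace of $\sigma|_Z$. (Pull $\sigma$ back to a resolution of $Z$ and push it forward to $B$. The result is a $\bar\partial$-closed current of type $(2,0)$, hence a holomorphic form.) Now $f^*\beta$ is a multiple of $\sigma$ and is degenerate everywhere. Hence $\beta=0$.
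\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropF}]
(i) As $\sigma(F,T_C)=0$, the form $\sigma|_F$ descends to an alternating form $\gamma$ on $N\otimes\cO_C$. This form is constant because $C$ is compact and connected. Apply Lemma~\ref{LemTrace} to any multisection, for instance a general hyperplane section. For $v,w\in N$, each term of the sum equals $\gamma(v,w)$, so $\gamma=0$. At a point where $\sigma$ is nondegenerate we obtain $\dim N+1=\rk F\leq n$. Hence $\rk\sigma_b=2n-1-\dim N\geq n$.

Assume from now on that $n\geq2$, so that $g\geq2$. The Weierstrass points of the smooth fibers form a divisor, the zero set of the relative Wronskian. We take for $Z$ its closure in $Y$, which is a multisection.

(ii) Let $\xi\in H^0(C,F)$, and let $v=df(\xi)\in N$. We claim that
\begin{equation}\label{EqTangent}
\xi(s_i(b))=ds_i(v)\quad\text{for all }i.
\end{equation}
Since $b$ is general, cohomology and base change shows that $\xi$ extends to a holomorphic vector field on $f^{-1}(U)$, after shrinking $U$. The fibers are compact and connected, so this vector field lifts a vector field on $U$. For small times, its flow therefore maps $C$ isomorphically onto fibers of $f$. Isomorphisms preserve Weierstrass points, so $\xi$ is tangent to $Z$. This proves~\eqref{EqTangent}.

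The linear form $\sigma(\xi,\cdot)$ on $T_Y|_C$ vanishes on $T_C$. It thus descends to $V\otimes\cO_C$, where it is given by a constant $\alpha\in V^\vee$. For every $w\in V$, Lemma~\ref{LemTrace} and~\eqref{EqTangent} give
\[
0=\sum_{i=1}^{\ell}\sigma\bigl(\xi(s_i(b)),ds_i(w)\bigr)=\ell\,\alpha(w).
\]
So $\sigma(\xi,\cdot)=0$. As $\sigma$ is nondegenerate at a general point of $C$, we get $\xi=0$.

(iii) Suppose that the general fiber is hyperelliptic. The hyperelliptic involutions define a birational involution $\iota$ of $Y$, regular near $C$, and $\iota^*\sigma=\pm\sigma$. At a Weierstrass point $x\in C$ we have $T_{Y,x}=T_{Z,x}\oplus T_{C,x}$, and $d\iota$ acts on these summands by $+1$ and $-1$ respectively. If $\iota^*\sigma=\sigma$, the summands are orthogonal, so $T_{C,x}$ lies in the kernel of $\sigma$. If $\iota^*\sigma=-\sigma$, then $T_{Z,x}$ is isotropic of dimension $2n-1>n$. In both cases $\sigma$ is degenerate at $x$. Hence $\sigma^n$ gives a nonzero section of $K_Y|_C\cong K_C$ that vanishes at all $2g+2$ Weierstrass points. This contradicts $\deg K_C=2g-2$.
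\end{proof}

\subsection{Proof of Theorems~\ref{ThmMain} and~\ref{ThmBai}}

Recall Clifford's theorem~\cite[Theorem IV.5.4]{Hartshorne} for a non-hyperelliptic curve $C$ of genus $g$: an effective special divisor $D$ with $0<\deg D<2g-2$ satisfies $\dim|D|<\frac12\deg D$. Equivalently,
\begin{equation}\label{EqClifford}
h^0(\cO_C(D))\leq\frac{\deg D+1}{2}.
\end{equation}

\begin{lmm}\label{LemClifford}
Let $C$ be a non-hyperelliptic curve of genus $g\geq2$, and let $E$ be a vector bundle of rank $r\geq2$ on $C$ that is generated by its global sections at a general point. If $\det E\cong K_C$ and $H^0(C,E^\vee)=0$, then
\[
h^0(E)\leq g-1+\frac r2.
\]
\end{lmm}

\begin{proof}
Let $Q$ be a nonzero quotient bundle of $E$, and choose sections of $Q$ that form a basis at a general point. They cannot form a basis everywhere, because $H^0(C,Q^\vee)\subset H^0(C,E^\vee)=0$. So some nonzero section of $Q$ has a zero. The line subbundle containing this section is $\cO_C(D)$, with $D$ effective and nonzero.

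Starting from $Q=E$ and dividing repeatedly by such subbundles, we obtain a filtration of $E$ with quotients $\cO_C(D_1),\dots,\cO_C(D_r)$, where each $D_i$ is effective and nonzero. Since $\sum D_i\sim K_C$ and $r\geq2$, each $D_i$ is special of degree less than $2g-2$. By~\eqref{EqClifford},
\[
h^0(E)\leq\sum_{i=1}^r\frac{\deg D_i+1}{2}=g-1+\frac r2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
If $N=0$, then $g\geq2n-1\geq3n/2$. Otherwise $E=F^\vee$ has rank between $2$ and $n$, by Proposition~\ref{PropF}(i). The dual of~\eqref{EqF} is
\[
0\to N^\vee\otimes\cO_C\to E\to K_C\to0,
\]
so $\det E\cong K_C$. The map $T_Y|_C\to E$, $u\mapsto\sigma(u,\cdot)|_F$, is surjective wherever $\sigma$ is nondegenerate. It vanishes on $T_C$, so it factors through a map $V\otimes\cO_C\to E$. Hence $E$ is generated by global sections at a general point.

The composition $V\to H^0(C,E)\to H^0(C,K_C)$ is $\sigma_b$, and the second arrow has kernel $N^\vee$. Therefore $h^0(E)\geq\dim N+\rk\sigma_b=2n-1$. By Proposition~\ref{PropF}(ii) and (iii), Lemma~\ref{LemClifford} applies, and
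\[
2n-1\leq h^0(E)\leq g-1+\frac n2.
\]
Thus $g\geq3n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBai}]
We show that $g$ is at least the first term of the minimum. For $n=1$ this term is $1$, and Proposition~\ref{PropF}(i) suffices. For $n\geq2$, the integer $j=g-n$ satisfies $2j\geq n$ by Theorem~\ref{ThmMain}. Hence
\[
(2j+1)^2=4(j-1)(j-2)+16j-7\geq8n-7,
\]
which gives $j\geq\lceil(-1+\sqrt{8n-7})/2\rceil$.
\end{proof}

\begin{rmk}
The connecting map $N\to H^1(C,T_C)$ of~\eqref{EqF} is the restriction of the Kodaira--Spencer map. Proposition~\ref{PropF}(ii) thus says that the Kodaira--Spencer map is always injective on $\ker\sigma_b$. We never need its injectivity on all of $V$, which is where~\cite{Bai} uses the Mumford--Tate group. In fact, the only property of the projective manifold $X$ used above is that $H^0(X,\Omega_X^2)$ is spanned by a generically nondegenerate form.
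\end{rmk}

\section{Comparing the invariants of $K3$ surfaces}\label{SecK3}

In this section $S$ is a projective $K3$ surface with $\mathrm{Pic}(S)=\mathbb ZL$ and $L$ ample. We call the even integer $h=L^2$ its degree. The order of growth in the next lemma is due to Ein and Lazarsfeld~\cite[Theorem B]{EL}. We include a proof in order to fix the constants.

\begin{lmm}\label{LemEL}
We have $1+\frac12\sqrt h\leq\Fibgen(S)\leq\sqrt{4h+1}$.
\end{lmm}

\begin{proof}
Resolve a fibration of genus $g$ by blowing up points, and let $E_i$ be the total transforms of the exceptional curves. A fiber has class $cL-\sum m_iE_i$ with $c\geq1$ and $m_i\geq0$. Its square is zero, and adjunction gives $\sum m_i=2g-2$. So $h\leq c^2h=\sum m_i^2\leq(\sum m_i)^2$, which is the lower bound.

Let $m$ be the largest integer with $m(m+1)\leq h$. By parity, $h+2\leq(m+1)(m+2)$. Since $h^0(L)=h/2+2$, some pencil in $|L|$ has multiplicity at least $m$ at a given point. Its members are integral because $L$ generates $\mathrm{Pic}(S)$. Their geometric genus is at most
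\[
\frac{h+2}{2}-\frac{m(m-1)}{2}\leq2m+1\leq\sqrt{4h+1}.\qedhere
\]
\end{proof}

\subsection{A factorization by Galois descent}

The following factorization is Bai's~\cite[Section 3.1]{Bai}. We use Castelnuovo's inequality~\cite[Theorem 3.11.3]{Stichtenoth}: if a function field in one variable over an algebraically closed field is generated by two subfields of indices $n_1,n_2$ and genera $g_1,g_2$, then its genus is at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.

\begin{prop}\label{PropFactor}
Let $d=\Fibgon(S)$. There are a smooth projective surface $S'$ and a dominant rational map $S\dashrightarrow S'$ whose degree $e$ divides $d$, such that $\Fibgen(S')\leq(d/e-1)^2$.
\end{prop}

\begin{proof}
Choose a fibration $S\dashrightarrow B$ into curves of gonality $d$, and let $k=\mathbb C(B)$. The function field $K=\bar k\otimes_k\mathbb C(S)$ of the geometric generic fiber contains an element $u$ with $[K:\bar k(u)]=d$. Let $u_1,\dots,u_t$ be its conjugates under $G=\mathrm{Gal}(\bar k/k)$. Put
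\[
M_j=\bar k(u_1,\dots,u_j),\qquad a_j=d/[K:M_j],
\]
so that $a_j=[M_j:\bar k(u_i)]$ for every $i\leq j$.

We claim that $M_j$ has genus at most $(a_j-1)^2$. This is clear for $j=1$. Suppose it holds for $j$, and write $a_{j+1}=ca_j$ with $c=[M_{j+1}:M_j]$. Castelnuovo's inequality for the subfields $M_j$ and $\bar k(u_{j+1})$ bounds the genus of $M_{j+1}$ by
\[
c(a_j-1)^2+(c-1)(ca_j-1)\leq\bigl(c(a_j-1)+c-1\bigr)(ca_j-1)=(a_{j+1}-1)^2.
\]

The field $M=M_t$ is stable under $G$, so $M=\bar k\otimes_kM^G$ by Galois descent. Let $S'$ be a smooth projective model of $M^G\subset\mathbb C(S)$. Then $S\dashrightarrow S'$ has degree $e=[K:M]=d/a_t$, and $S'\dashrightarrow B$ is a fibration whose geometric generic fiber has function field $M$.
\end{proof}

\subsection{Degrees of dominated $K3$ surfaces}

The next statement sharpens the upper bound in~\cite[Proposition 3.5]{Bai}.

\begin{prop}\label{PropDegree}
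Let $\phi:S\dashrightarrow S'$ be a dominant rational map of degree $e$ to a projective $K3$ surface. Then $S'$ has Picard number $1$, and its degree $h'$ satisfies $h\mid eh'$.
\end{prop}

\begin{proof}
Let $T$ and $T'$ be the transcendental lattices of $S$ and $S'$. Blowing up points does not change them. A resolution of $\phi$ therefore gives mutually adjoint morphisms of Hodge structures $\phi^*:T'\to T$ and $\phi_*:T\to T'$, with $\phi_*\phi^*=e$. The Hodge structure $T_{\mathbb Q}$ is simple, so $\phi^*$ is an isomorphism over $\mathbb Q$. Hence $S'$ has Picard number $1$, and $\phi^*\phi_*=e$.

The $K3$ lattice is unimodular, so $T^\vee/T\cong\mathbb Z/h$ and $(T')^\vee/T'\cong\mathbb Z/h'$. If $x\in T^\vee$, then $\phi_*x\in(T')^\vee$ by adjointness. It follows that $eh'x=\phi^*(h'\phi_*x)\in T$. Thus $eh'$ annihilates $\mathbb Z/h$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmK3}}

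Take $d$, $e$ and $S'$ as in Proposition~\ref{PropFactor}, with $S'$ minimal. Being dominated by $S$, the surface $S'$ has irregularity $0$ and Kodaira dimension at most $0$. By the classification of surfaces it is rational, Enriques or $K3$. If it were an Enriques surface, the map from a simply connected blow-up of $S$ would lift to its $K3$ cover. That cover has Picard number at least $10$, contradicting Proposition~\ref{PropDegree}.

If $S'$ is rational, then $\Irr(S)\leq e\leq d\leq\Irr(S)$, and (a) holds.

If $S'$ is a $K3$ surface, put $g'=\Fibgen(S')$. Proposition~\ref{PropDegree} and Lemma~\ref{LemEL} give $h\leq eh'<4e(g')^2$. Using Lemma~\ref{LemEL} again, and then Proposition~\ref{PropFactor}, we find
\[
\Fibgen(S)\leq\sqrt{4h+1}\leq4\sqrt e\,g'\leq4\sqrt e\left(\frac de-1\right)^2=\frac{4(d-e)^2}{e^{3/2}}\leq4(d-1)^2.
\]
This is (b). \hfill$\square$

\begin{thebibliography}{9}

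\bibitem{Bai} C. Bai, \emph{On some birational invariants of hyper-Kähler manifolds}, arXiv:2210.12455 (2022).

\bibitem{CLM} N. Chen, R. Lazarsfeld, F. Moretti, \emph{Connecting families of curves}, arXiv:2609.20716 (2026).

\bibitem{EL} L. Ein, R. Lazarsfeld, \emph{The Konno invariant of some algebraic varieties}, Eur. J. Math. 6 (2020), 420--429.

\bibitem{vGV} B. van Geemen, C. Voisin, \emph{On a conjecture of Matsushita}, arXiv:1503.07323 (2015).

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Re} R. Re, \emph{Multiplication of sections and Clifford bounds for stable vector bundles on curves}, Comm. Algebra 26 (1998), 1931--1944.

\bibitem{Stichtenoth} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{Voisin} C. Voisin, \emph{On fibrations and measures of irrationality of hyper-Kähler manifolds}, Rev. Un. Mat. Argentina 64 (2022), no. 1, 165--197.

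\end{thebibliography}
\end{document}
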